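\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\BP{\mathbb P}
\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\si{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Trace fields of two-bridge knots]{Trace fields of two-bridge knots with a long twist region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the degree of the trace field of the two-bridge knot $K(p,q)$ whenever $q\ge2$ and $p$ exceeds a fixed power of $q$. For even $q$ we show that the Riley polynomial is irreducible once $p\ge Cq^4(\log q)^2$, which confirms a prediction of March\'e. For odd $q$ it is irreducible after removing the factors that it shares with the torus knot $K(p,1)$. For the double twist knots $J(k,l)$ with $l$ even, we obtain irreducibility when $|k|\ge C_\varepsilon|l|^{2+\varepsilon}$.
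\end{abstract}

\thanks{2020 {\em Mathematics Subject Classification:} Primary 57K32. Secondary 57K10, 11R09, 11R06.\\
{\em Key words and phrases: trace field, Riley polynomial, two-bridge knot, Markoff map.}}

\maketitle

\section{Introduction}

The traces of the holonomy representation of a finite volume hyperbolic 3-manifold generate a number field, called the {\em trace field}. For a knot complement this field is a commensurability invariant, and it places restrictions on the cusp shape and on totally geodesic surfaces (see \cite{MR}). It can be computed for any one knot. It is known for few infinite families, because even finding its degree requires showing that infinitely many polynomials are irreducible.

We study this problem for the two-bridge knots $K(p,q)$, where $p$ is odd, $0<q<p$ and $\gcd(p,q)=1$. The knot $K(p,p-q)$ is the mirror image of $K(p,q)$, and $K(p,q)$ is hyperbolic unless $q$ is $1$ or $p-1$. Its standard diagram begins with a twist region of $\lfloor p/q\rfloor$ crossings. The non-abelian parabolic representations of the knot group correspond to the roots of the {\em Riley polynomial} $\Lambda_{p,q}\in\BZ[t]$, which has degree $(p-1)/2$. One of these roots generates the trace field. Our first theorem concerns even $q$.

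\begin{theorem}\label{thm:even}
There is an absolute constant $C$ with the following property. If $q$ is even and $p\ge Cq^4(\log q)^2$, then $\Lambda_{p,q}$ is irreducible over $\BQ$, and the trace field of $K(p,q)$ has degree $(p-1)/2$.
\end{theorem}

For odd $q$ there can be factors coming from torus knots, however large $p$ is (see Remark~\ref{rem:torus}). Our second theorem shows that there are no others.

\begin{theorem}\label{thm:all}
There is an absolute constant $A$ with the following property. Let $q\ge2$ and $p>q^A$, and let $G=\gcd(\Lambda_{p,q},\Lambda_{p,1})$. Then $\deg G\le22q^2$, the polynomial $\Lambda_{p,q}/G$ is irreducible over $\BQ$, and the trace field of $K(p,q)$ has degree
\[ \frac{p-1}2-\deg G. \]
If $p$ is prime, then $G=1$.
\end{theorem}

Finally, we specialize to the double twist knots $J(k,l)$, where $kl$ is even. Up to mirror image, $J(k,l)$ is $K(|kl-1|,|l|)$.

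\begin{theorem}\label{thm:double}
Let $|l|\ge2$ and $\varepsilon>0$. The trace field of the knot $J(k,l)$ has degree $(|kl-1|-1)/2$ in each of the following cases:

a) $|k|>|l|^A$, where $A$ is as in Theorem~\ref{thm:all};

b) $l$ is even and $|k|\ge C_\varepsilon|l|^{2+\varepsilon}$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{theorem}

\begin{remark}
March\'e \cite[Section 1]{Marche} predicted that for each fixed even $q$ the algebra $\BQ[t]/(\Lambda_{p,p-q})$ is a field for all large $p$, and he proved this for $q=2$. Theorem~\ref{thm:even} proves it for every even $q$. He also asked whether $\Lambda_{p,q}$ is irreducible whenever $p$ is prime. Theorem~\ref{thm:all} answers this when $q<p^{1/A}$, and we do not settle the remaining cases. The exponent $4$ in Theorem~\ref{thm:even} cannot be lowered below $2$, because the character variety of $J(q,q)=K(q^2-1,q)$ splits over $\BQ$ for even $q\ge4$ \cite{MPvL}. We have not computed $A$ or $C$.
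\end{remark}

\section{Riley Polynomials}

We recall the construction of Riley \cite{Riley}. Put $\epsilon_j=(-1)^{\lfloor jq/p\rfloor}$. For odd $q$ the group of $K(p,q)$ is $\langle a,b\mid wa=bw\rangle$, where $w=a^{\epsilon_1}b^{\epsilon_2}\cdots a^{\epsilon_{p-2}}b^{\epsilon_{p-1}}$. The polynomial $\Lambda_{p,q}(t)$ is the upper left entry of the image of $w$ under
\[ a\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b\mapsto\begin{pmatrix}1&0\\t&1\end{pmatrix}. \]
For even $q$ we set $\Lambda_{p,q}=\Lambda_{p,p-q}$. If the knot is hyperbolic, its trace field is $\BQ(t_0)$ for a non-real root $t_0$ of $\Lambda_{p,q}$.

Hoste and Shanahan \cite{HS1} proved that the Riley polynomials of the twist knots, where $q=2$, are irreducible. Other proofs are in \cite{DT, Marche}. For the knots $J(3,2n)$ with $-33<n<0$, irreducibility was checked by computer in \cite{HS2}. Reduction modulo $2$ gives irreducibility when $p$ is a prime having $2$ as a primitive root (see \cite{Marche}). For Dehn fillings of a fixed manifold, Garoufalidis and Jeon \cite{GJ} estimated the degree of the trace field assuming Lehmer's conjecture. When $q$ is fixed, a change of variable turns $\Lambda_{p,q}$ into a lacunary polynomial. The general irreducibility theorems of \cite{Schinzel, SSS} for such polynomials treat only the non-reciprocal factors, and their thresholds are exponential in the size of the coefficients. Our results include the reciprocal case, which is that of odd $q$, and they allow the number of twist regions to grow with $p$.

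March\'e's proof for $q=2$, in the spirit of Selmer \cite{Selmer}, uses a polynomial whose roots have positive real parts and sum to $1$. We keep the sum and replace positivity by equidistribution. Our equidistribution estimate uses the energy method of Favre and Rivera-Letelier \cite{FRL}, applied in a trace coordinate taken from the end of the knot opposite to the long twist region. Chebyshev equations in coordinates from both ends were used for double twist knots and links in \cite{MPvL, PT}. For odd $q$ we also use congruences for power sums, including one modulo $4$ of the kind used by Dimitrov \cite{Dimitrov}.

Throughout, $D=(p-1)/2$. The constants implied by $\ll$ and $O(\cdot)$ are absolute unless a subscript indicates otherwise.

\section{Markoff Maps}

We describe the Riley polynomial by means of Markoff maps \cite{Bowditch}; compare \cite{ASWY, Chesebro}. We begin with the Chebyshev polynomials.

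\begin{definition}
For $j\in\BZ$ and $x=\si+\si^{-1}$, let
\[ S_j(x)=\frac{\si^{j+1}-\si^{-j-1}}{\si-\si^{-1}},\qquad T_j(x)=\si^j+\si^{-j}. \]
\end{definition}

These lie in $\BZ[x]$ and have the parity of $j$. They satisfy
\begin{equation}\label{eq:cheb}
\begin{gathered}
S_{j+k}=S_jS_k-S_{j-1}S_{k-1},\qquad T_j=S_j-S_{j-2},\qquad S_{2j-1}=T_jS_{j-1},\\
T_{j+k}+T_{j-k}=T_jT_k,\qquad T_{j+k}-T_{j-k}=(x^2-4)S_{j-1}S_{k-1},
\end{gathered}
\end{equation}
and $S_j'=\sum_{k=0}^{j-1}S_kS_{j-1-k}$ for $j\ge0$.

\begin{definition}
A {\em Markoff map} is a function $\phi$ from the vertex set $\BQ\cup\{\infty\}$ of the Farey tessellation to $\BC$ such that
\[ \phi(r)^2+\phi(s)^2+\phi(t)^2=\phi(r)\phi(s)\phi(t),\qquad \phi(t)+\phi(t')=\phi(r)\phi(s) \]
whenever $(r,s,t)$ and $(r,s,t')$ are the two triangles on an edge $(r,s)$.
\end{definition}

It follows that $\phi(t)\phi(t')=\phi(r)^2+\phi(s)^2$. A solution of the first equation on one triangle extends uniquely to a Markoff map. In particular, a Markoff map that vanishes at two adjacent vertices is zero.

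Let $z_j$, for $j\in\BZ$, be the values of $\phi$ at the neighbors of a vertex $s$, in order. Write $\phi(s)=\tau+\tau^{-1}$. Then $z_{j+1}=\phi(s)z_j-z_{j-1}$, and
\begin{equation}\label{eq:fan}
z_{j+1}-\tau^{-1}z_j=\tau^j(z_1-\tau^{-1}z_0),\qquad (z_{j+1}-\tau z_j)(z_{j+1}-\tau^{-1}z_j)=-\phi(s)^2.
\end{equation}
We will use two special cases. If $z_0=0$, then $z_j=\pm i\phi(s)S_{j-1}(\phi(s))$. If $\phi(s)=0$ and $\phi$ is not zero, then the ratio $z_{j+1}/z_j$ is $i$ or $-i$, independently of $j$.

\begin{definition}
Let $\phi_x$ be the Markoff map taking the values $0,x,ix$ at $\infty,0,1$. Let $F_s(x)=\phi_x(s)$.
\end{definition}

We have $F_{1/j}(x)=ixS_{j-1}(x)$ and $F_{s+1}(x)=F_s(ix)$.

\begin{lemma}\label{lem:continuant}
Let $a/b\in[0,1]$ be in lowest terms, and put $\epsilon_j=(-1)^{\lfloor ja/b\rfloor}$. Then $F_{a/b}=i^axP_{a/b}$, where $P_{a/b}=K_{b-1}$ is defined by
\[ K_0=1,\qquad K_1=x,\qquad K_j=xK_{j-1}-\epsilon_{j-1}\epsilon_jK_{j-2}. \]
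Moreover, $P_{q/p}(x)=\pm\Lambda_{p,q}((-1)^qx^2)$.
\end{lemma}

\begin{proof}
Let $X_\epsilon=\left(\begin{smallmatrix}x&-\epsilon\\ \epsilon&0\end{smallmatrix}\right)$ and $Y=\operatorname{diag}(i,-i)$. The traces of $Y,X_1,X_1Y$ are $0,x,ix$. By the trace identities, $F_{a/b}$ is therefore the trace of the Christoffel word
\[ \prod_{j=1}^bX_1Y^{\lfloor ja/b\rfloor-\lfloor(j-1)a/b\rfloor}=X_1UY^a,\qquad U=X_{\epsilon_1}\cdots X_{\epsilon_{b-1}}. \]
Here we used $YX_\epsilon Y^{-1}=X_{-\epsilon}$. The trace is $i^a(xU_{11}-U_{21}+(-1)^aU_{12})$. Since $X_\epsilon^T=X_{-\epsilon}$ and $\epsilon_{b-j}=(-1)^{a-1}\epsilon_j$, we have $U^T=Y^aUY^{-a}$. Hence $U_{21}=(-1)^aU_{12}$. Finally, $U_{11}=K_{b-1}$ by induction on the number of factors.

For odd $q$, the polynomial $\Lambda_{p,q}(x^2)$ is given by the same recursion with a plus sign in place of the minus sign (see \cite{JK2} or \cite[Theorem 2]{Marche}). Replacing $q$ by $p-q$ changes the sign of every product $\epsilon_{j-1}\epsilon_j$. This gives the last assertion for both parities.
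\end{proof}

Consequently, if $s\in\BQ$ has denominator $b$, then $F_s\in\BZ[i][x]$ has degree $b$, has the parity of $b$, and has a unit as leading coefficient.

The recursion shows that $P_{q/p}(0)=\pm1$, and that $P_{q/p}\equiv S_{p-1}\equiv(S_D+S_{D-1})^2$ modulo $2$. Thus $\Lambda_{p,q}\equiv S_D+S_{D-1}$ modulo $2$. Since
\begin{equation}\label{eq:mod2}
\si^D(S_D+S_{D-1})(\si+\si^{-1})=1+\si+\dots+\si^{p-1},
\end{equation}
we recover Riley's observation that $\Lambda_{p,q}$ has simple roots. The same then holds for $P_{q/p}$. We now select one root from each pair $\pm x$.

\begin{definition}
Let $r=q/p$. Let $r'=q'/p'$ and $r''=q''/p''$ be its Farey parents, with $p'>p''$. Define
\[ Z=Z(p,q)=\{x\in\BC: P_r(x)=0,\ F_{r''}(x)=iF_{r'}(x)\}. \]
Let $\omega=1$ if $q$ is odd and $\omega=i$ if $q$ is even, and let $g(u)=\prod_{x\in Z}(u-x/\omega)$.
\end{definition}

A factorization of the following form is due to Jo and Kim \cite{JK1}; see also \cite{Marche}. We need it for this particular set of roots.

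\begin{proposition}\label{prop:g}
We have $g\in\BZ[u]$ and $g(u)g(-u)=\pm\Lambda_{p,q}(-u^2)$. The roots of $g$ sum to $\pm1$.
\end{proposition}

\begin{proof}
Let $B=F_{r'}+iF_{r''}$, and let $\bar r=\bar q/\bar p$ be the common neighbor of $r'$ and $r''$ other than $r$. Then $\bar p=p'-p''$ is odd and $\bar q\equiv q$ modulo $2$. Since $p'$ and $p''$ have opposite parities,
\[ \pm B(x)B(-x)=F_{r'}^2+F_{r''}^2=F_rF_{\bar r}. \]
The polynomials $B(x)$ and $B(-x)$ have no common non-zero root, since $\phi_x$ would then vanish at both $r'$ and $r''$. Hence $Z$ contains exactly one of each pair $\pm x$ of roots of $P_r$, which gives the factorization. By Lemma~\ref{lem:continuant}, $B(\omega u)$ is a unit times a polynomial in $\BZ[u]$. As $g$ is the monic greatest common divisor of $B(\omega u)$ and $P_r(\omega u)$, it lies in $\BZ[u]$.

We show by induction on $p$ that the elements of $Z$ sum to $\pm\omega$. If $\bar p=1$, then $Z$ is the set of non-zero roots of $B=i^{q'}x^{p'}+i^{q''+1}x^{p'-1}+\cdots$, and these roots are simple. Their sum is $\pm i^{q+1}=\pm\omega$. If $\bar p\ge3$, then $B$ has no term of degree $p'-1$, so its roots sum to zero. Counted with multiplicity, its non-zero roots are the elements of $Z$ together with the roots of $P_{\bar r}$ at which $F_{r''}=iF_{r'}$. The vertices $r'$ and $r''$ are consecutive neighbors of $\bar r$, and so are the parents of $\bar r$. The ratio of consecutive values around a zero is constant, so this second set of roots is $\pm Z(\bar p,\bar q)$. The claim follows.
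\end{proof}

In particular $g(u)$ and $g(-u)$ are coprime, and $g\equiv S_D+S_{D-1}$ modulo $2$. The map $u\mapsto-u^2$ is a Galois equivariant bijection from the roots of $g$ to those of $\Lambda_{p,q}$. It therefore suffices to factor $g$.

\begin{definition}
A non-empty subset $W\subset Z$ is {\em rational} if $\omega^{-1}W$ is the set of roots of a factor of $g$ in $\BZ[u]$.
\end{definition}

The elements of $Z$ are algebraic units, so $\prod_{x\in W}|x|=1$ for every rational $W$.

\section{The Structure of $Z(p,q)$}

From now on $q\ge2$ and $N=\lfloor p/q\rfloor$, so that $D<qN$. We assume that $N$ exceeds a large absolute constant, as we may in all three theorems. We introduce a second coordinate on $Z$, and then show that $Z$ lies close to the interval $[-2,2]$.

\begin{definition}
Let $\psi_y$ be the Markoff map taking the values $0,y,iy$ at $r,r',r''$. Let
\[ f(y)=\psi_y(0),\qquad f_j(y)=\psi_y(1/j). \]
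\end{definition}

We have $\psi_y=\phi_y\circ\gamma$, where $\gamma\in\mathrm{PGL}_2(\BZ)$ sends $r,r',r''$ to $\infty,0,1$. Hence $f$ has degree $q$ and $f_j$ has degree $|p-jq|$. Each has the parity of its degree and has a unit as leading coefficient. They satisfy $f_{j+1}=ff_j-f_{j-1}$.

For $x\in Z$ put $y(x)=F_{r'}(x)$. By the definition of $Z$ we have $\phi_x=\psi_{y(x)}$. Therefore
\begin{equation}\label{eq:onZ}
f(y(x))=x,\qquad f_j(y(x))=ixS_{j-1}(x)\qquad(x\in Z).
\end{equation}

\begin{lemma}\label{lem:bounds}
There is an absolute constant $c$ such that, whenever $|f(y)|\le3$,
\[ |f_N(y)|,\ |f_{N+1}(y)|\le11\qquad\text{and}\qquad |f'(y)|,\ |f_N'(y)|,\ |f_{N+1}'(y)|\le q^c. \]
\end{lemma}

\begin{proof}
We use two facts. First, if a Markoff map has modulus at most $b$ at two vertices of a triangle, then by the Markoff equation it has modulus at most $b^2+2$ at the third. Second, the vertices at which a Markoff map has modulus at most $3$ span a connected subgraph of the Farey graph \cite[Theorem 1]{Bowditch}. For $\psi_y$ this subgraph contains $r$ and $0$. Thus every edge separating $r$ from $0$ has an endpoint at which $|\psi_y|\le3$. The edge $(1/N,1/(N+1))$ is such an edge, and this gives the first assertion.

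Write $\gamma(0)=[a_0;a_1,\dots,a_n]$ with $a_n\ge2$. Let $s_{-1}=r$, and let $s_0,\dots,s_n=0$ be the preimages under $\gamma$ of the convergents. Fix $0\le m<n$ and put $a=a_{m+1}$. Number the neighbors $t_j$ of $s_m$ so that $t_0=s_{m-1}$ and $t_a=s_{m+1}$. For $j=0,1$, either $t_j\in\{r,0\}$ or the edge $(s_m,t_j)$ separates $r$ from $0$. So if $|\psi_y(s_m)|>3$, then $|\psi_y|\le3$ at both $t_0$ and $t_1$. In either case $|\psi_y(s_m)|\le11$. It follows that $|\psi_y|\le123$ at the four vertices of the two triangles on any edge $(s_{m-1},s_m)$, $0\le m\le n$. Let $\Delta_m$ be the largest value of $|\partial\psi_y/\partial y|$ at these four vertices. Then $\Delta_0=1$.

Put $P=\psi_y(s_m)=\tau+\tau^{-1}$ with $|\tau|\ge1$, and $z_j=\psi_y(t_j)$. By \eqref{eq:fan},
\[ \tau^aP^2=-(z_{a+1}-\tau^{-1}z_a)(z_1-\tau z_0)=O(1). \]
Hence $|\tau|^a\ll a^2$ if $|P|\ge1/a$. If $|P|<1/a$, then $|\tau|^a\le(1+|P|)^a\le e$. Since $|S_j(P)|\le(j+1)|\tau|^j$, we get $|S_j(P)|,|S_j'(P)|\ll a^5$ for $-2\le j\le a$. Differentiating $z_j=S_{j-1}(P)z_1-S_{j-2}(P)z_0$ for $j=a-1,a,a+1$ gives $\Delta_{m+1}\ll a^5\Delta_m$. As $a_1\cdots a_n\le q$ and $n\ll\log q$, we conclude that $\Delta_n\le q^c$. The vertices counted by $\Delta_n$ include $0$, $1/N$ and $1/(N+1)$.
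\end{proof}

\begin{definition}
Let $\Sigma$ be the compact Riemann surface defined by $\si+\si^{-1}=f(y)$. On $\Sigma$ define
\[ M=\frac{f_{N+1}(y)-\si^{-1}f_N(y)}{if(y)}. \]
\end{definition}

The surface $\Sigma$ is connected, because $f^2-4$ is not a square, and $\si$ has degree $q$ on it. By \eqref{eq:fan}, the involution $\si\mapsto\si^{-1}$ sends $M$ to $M^{-1}$. Thus
\begin{equation}\label{eq:M}
M+M^{-1}=\frac{2f_{N+1}-ff_N}{if}.
\end{equation}
The right side has degree at most $2q$ in $y$, so $M$ has degree at most $2q$ on $\Sigma$. By \eqref{eq:onZ}, we have $M=\si^N$ at the points of $\Sigma$ over $y(Z)$.

\begin{lemma}\label{lem:roots}
Let $x=\si+\si^{-1}\in Z$. Then

a) $1/p<|x|\le2$,

b) $|\si|^{\pm N}\le22/|x|$ and $|\si|^{\pm N}\le22N$,

c) $|S_{N-1}(x)|,\ |S_N(x)|\le11N$.

\noindent Moreover, $\prod_{x\in W}\max(|\si|,|\si|^{-1})\le22^{|W|/N}$ for every rational $W$.
\end{lemma}

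\begin{proof}
By Lemma~\ref{lem:continuant}, $x$ is an eigenvalue of a tridiagonal matrix with zero diagonal and with entries $\pm1$ next to it. Hence $|x|\le2$. The polynomial $P_r$ is even, its constant term is $\pm1$, and its coefficient of $x^m$ has modulus at most $\binom{p-1}m$. Since $\cosh1<2$, it has no root with $|x|\le1/p$.

We may assume $|\si|\ge1$. The equation $\si^N=M$ and Lemma~\ref{lem:bounds} give $|\si|^N\le22/|x|$. If $|x|\ge1/N$, this gives b), and \eqref{eq:onZ} gives c). If $|x|<1/N$, then $|\si|^N\le(1+|x|)^N\le e$, which gives both. The last assertion follows from b), since $\prod_{x\in W}|x|=1$.
\end{proof}

For odd $q$ we also need Proposition~\ref{prop:g} with $0$ in the role of $\infty$.

\begin{lemma}\label{lem:fiber}
Let $q$ be odd, and let $n_0$ be the odd one of $N$ and $N+1$. The sum $\kappa=\sum_{f(y)=x}f_{n_0}(y)$, taken with multiplicities, does not depend on $x\in\BC$, and $|\kappa|=2$.
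\end{lemma}

\begin{proof}
Independence of $x$ follows from Newton's identities, since $\deg f_{n_0}<\deg f$. Take $x=0$. The roots of $f$ are simple because $q$ is odd, and the root $y=0$ contributes nothing.

Let $n_1$ be the even one of $N$ and $N+1$. Then $f_{n_0}$ is even and $f_{n_1}$ is odd. At a non-zero root of $f$ we have $f_{n_1}=\pm if_{n_0}\neq0$, so exactly one root in each pair $\pm y$ satisfies $f_{n_1}=if_{n_0}$. For this root, $\psi_y=\phi_\xi\circ\gamma'$, where $\xi=f_{n_0}(y)$ and $\gamma'\in\mathrm{PGL}_2(\BZ)$ sends $0,1/n_0,1/n_1$ to $\infty,0,1$. We have $\gamma'(r)=b/q$ with $0<b<q$.

The $(q-1)/2$ numbers $\xi$ obtained in this way are distinct roots of $P_{b/q}$. The values of $\phi_\xi$ at the consecutive neighbors $\gamma'(r')$ and $\gamma'(r'')$ of $b/q$ have the same ratio for all of them. Hence they form the set $\pm Z(q,b)$. By Proposition~\ref{prop:g} their sum has modulus $1$, and $\kappa$ is twice this sum.
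\end{proof}

\section{Equidistribution}

We show that all large rational subsets of $Z$ have nearly the same distribution in the $y$-plane.

\begin{definition}
Let $\lambda_0$ be the probability measure $dx/(\pi\sqrt{4-x^2})$ on $[-2,2]$. Define a probability measure $\lambda$ on the $y$-plane by
\[ \int\Psi\,d\lambda=\frac1q\int\sum_{f(y)=x}\Psi(y)\,d\lambda_0(x). \]
\end{definition}

The leading coefficient of $f$ has modulus $1$, so
\begin{equation}\label{eq:green}
\int\log|y-w|\,d\lambda(w)=\frac1q\int\log|f(y)-x|\,d\lambda_0(x)=\frac1q\,\bigl|\log|\si|\bigr|,
\end{equation}
where $\si+\si^{-1}=f(y)$. This function vanishes on the support of $\lambda$.

Let $\varrho=p^{-20}q^{-c}$, with $c$ as in Lemma~\ref{lem:bounds}.

\begin{lemma}\label{lem:stable}
Let $x\in Z$. As $y$ moves from $y(x)$ through a distance at most $\varrho$, the functions $f,f_N,f_{N+1},f_N/f,f_{N+1}/f,\si$ and $\log|M|$ change by $O(p^{-8})$.
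\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bounds} the first three change by at most $p^{-20}$, and in particular $|f|$ stays below $3$. Hence $\si$, followed continuously, changes by $O(p^{-10})$. At $y(x)$ we have $|f|>1/p$, and the numerator of $M$ has modulus $|x||\si|^N\ge1/(22Np)$. The other assertions follow.
\end{proof}

\begin{definition}
A {\em test function} is a continuous function $\Psi\colon\BP^1\to\BC$ which is locally Lipschitz off a finite set and has finite Dirichlet integral $\|\Psi\|^2=\int|\nabla\Psi|^2$. We let $\osc\Psi$ be the maximum of $|\Psi(y)-\Psi(y(x))|$ over $x\in Z$ and $|y-y(x)|\le\varrho$.
\end{definition}

Pulling back by a holomorphic map of degree $n$ multiplies the Dirichlet integral by $n$.

\begin{proposition}\label{prop:equi}
If $W$ is rational and $\Psi$ is a test function, then
\[ \Bigl|\sum_{x\in W}\Psi(y(x))-|W|\int\Psi\,d\lambda\Bigr|\ll\|\Psi\|\sqrt{|W|\log p}+|W|\osc\Psi. \]
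\end{proposition}

\begin{proof}
Let $d=|W|$. The numbers $y(x)$, for $x\in W$, are distinct algebraic integers, and they are permuted by $\operatorname{Gal}(\overline\BQ/\BQ(i))$. Hence $\prod_{x\ne x'}|y(x)-y(x')|\ge1$.

Let $\nu$ be the average over $x\in W$ of the uniform probability measures on the circles of radius $\varrho$ about the points $y(x)$. Write $I(\nu)=-\iint\log|y-w|\,d\nu\,d\nu$. By subharmonicity, the mean of $\log|y-w|$ over two of these circles is at least the logarithm of the distance between their centers. Therefore
\[ I(\nu)\le\frac{\log(1/\varrho)}d\ll\frac{\log p}d. \]
By Lemmas~\ref{lem:roots} and \ref{lem:stable}, the function \eqref{eq:green} is $O(\log p/p)$ on the support of $\nu$. Since $I(\lambda)=0$ and $d<p$, we obtain $I(\nu-\lambda)\ll(\log p)/d$.

The logarithmic potential $U$ of $\nu-\lambda$ satisfies $\|U\|^2=2\pi I(\nu-\lambda)$. Integration by parts and the Cauchy--Schwarz inequality give, as in \cite{FRL},
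\[ \Bigl|\int\Psi\,d(\nu-\lambda)\Bigr|\le\frac1{2\pi}\|\Psi\|\,\|U\|\ll\|\Psi\|\sqrt{\frac{\log p}d}. \]
This holds first for smooth $\Psi$, and then for all test functions by smoothing. Replacing each circle by its center changes $\int\Psi\,d\nu$ by at most $\osc\Psi$.
\end{proof}

For the rest of the paper we put $L=\log(22N)$, so that $|\log|\si||\le L/N$ on $Z$. We also fix an even Lipschitz function $\chi\colon\mathbb R\to[0,1]$ which equals $1$ on $[-1/4,1/4]$ and vanishes outside $[-1/2,1/2]$.

\section{Irreducibility for Even $q$}

In this section $q$ is even. The roots $u=x/i$ of $g$ then lie near the imaginary axis. For rational $W$, the sum of the corresponding roots is the integer
\[ \tr W=\sum_{x\in W}\operatorname{Im}x. \]
We show that this integer is nearly proportional to $|W|$.

\begin{lemma}\label{lem:im}
There is a real number $m$ such that, for every rational $W$,
\[ \bigl|\tr W-m|W|\bigr|\ll\frac{\sqrt{q|W|}\,\log p}N. \]
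\end{lemma}

\begin{proof}
Let $[s]_L$ denote the point of $[-L,L]$ nearest to $s$. On $\Sigma$ define
\[ b=2\sin(\arg\si)\,\chi(\log|\si|),\qquad \ell=\sinh\Bigl(\frac{[\log|M|]_L}N\Bigr). \]
Both change sign under the involution of $\Sigma$, so $\Psi=b\ell$ is a test function on the $y$-sphere. Over $y(x)$ we have $M=\si^N$. By Lemma~\ref{lem:roots},
\[ \Psi(y(x))=2\sin(\arg\si)\sinh(\log|\si|)=\operatorname{Im}x. \]

In the coordinate $\log M$, the gradient of $\ell$ is $O(1/N)$ and is supported on a cylinder of area $4\pi L$. As $\deg M\le2q$, this gives $\int_\Sigma b^2|\nabla\ell|^2\ll qL/N^2$.

On the support of $b$ we have $|f|\le3$, and so $|M|^{\pm1}\le30/|f|$ by Lemma~\ref{lem:bounds}. Hence $|\ell|\ll N^{-1}\log(30/|\si+\si^{-1}|)$ there. This logarithm is square integrable on the annulus $|\log|\si||\le1/2$. As $\deg\si=q$, we get $\int_\Sigma\ell^2|\nabla b|^2\ll q/N^2$.

Thus $\|\Psi\|^2\ll q(\log p)/N^2$. By Lemma~\ref{lem:stable}, $\osc\Psi\ll p^{-8}$. The lemma follows from Proposition~\ref{prop:equi}, with $m=\int\Psi\,d\lambda$.
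\end{proof}

\begin{proposition}\label{prop:upper}
If $W$ is rational and $|W|\le D/2$, then $|W|\ll q^3(\log p)^2$.
\end{proposition}

\begin{proof}
Let $d=|W|$. Applying Lemma~\ref{lem:im} to $W$ and to $Z$, we find
\[ \Bigl|\tr W-\frac dD\tr Z\Bigr|\ll\frac{\sqrt{qd}\,\log p}N. \]
Here $\tr W$ is an integer, and $\tr Z=\pm1$ by Proposition~\ref{prop:g}. So the left side is at least $d/D$. The result follows since $D<qN$.
\end{proof}

Small factors are excluded by Smyth's theorem \cite{Smyth}: a non-zero algebraic integer which is not conjugate to its inverse has Mahler measure greater than $1.32$.

\begin{lemma}\label{lem:lower}
Every rational $W$ satisfies $|W|\ge N/12$.
\end{lemma}

\begin{proof}
Let $x=\si+\si^{-1}\in W$ and $s=\si/i$, so that $u=x/i=s-s^{-1}$. If $s$ were conjugate to $s^{-1}$, then $u$ and $-u$ would both be roots of $g$, which is impossible. By Lemma~\ref{lem:roots}, the Mahler measure of $s$ is at most $22^{|W|/N}$. Therefore $22^{|W|/N}>1.32$.
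\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $g$ is reducible, there is a rational $W$ with $|W|\le D/2$. Proposition~\ref{prop:upper} and Lemma~\ref{lem:lower} then give $N\ll q^3(\log p)^2$. Hence $p\ll q^4(\log p)^2$, and so $p\ll q^4(\log q)^2$. This contradicts the hypothesis when $C$ is large.
\end{proof}

\section{Irreducibility for Odd $q$}

In this section $q\ge3$ is odd. The roots of $g$ now lie near the real axis, and their sum is no longer a sum of small terms. We replace it by integers built from power sums of order close to $N$.

\begin{definition}
For rational $W$, positive integers $n$ and $j$, and $m\in\{1,2\}$, let
\[ t_W(n)=\sum_{x\in W}T_n(x),\qquad e_m(W,j)=\frac1j\sum_{n\mid j}\mu(j/n)\,t_W(mn), \]
where $\mu$ is the M\"obius function.
\end{definition}

\begin{lemma}\label{lem:gauss}
Let $j$ be odd, with $1<j<p$. Then $e_1(W,j)$ and $e_2(W,j)$ are integers of the same parity, and $e_2(Z,j)\equiv0\pmod4$.
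\end{lemma}

\begin{proof}
The number $t_W(n)$ is the $n$-th power sum of the roots of the monic integer polynomial $\prod_{x\in W}(\si^2-x\si+1)$. Integrality is Gauss's congruence for such power sums (see \cite{Smyth2}), applied to these roots and to their squares.

We have $t_W(2n)=t_W(n)^2-2s_n$, where $s_n$ is the second elementary symmetric function of the $n$-th powers of the roots. This gives the assertion about parity. It also shows that $t_W(2n)$ modulo $4$ depends only on the polynomial modulo $2$. For $W=Z$ the polynomial is congruent to \eqref{eq:mod2}. Hence $t_Z(2n)\equiv-1\pmod4$ for $0<n<p$, and the last assertion follows from $\sum_{n\mid j}\mu(j/n)=0$.
\end{proof}

We need two more applications of Proposition~\ref{prop:equi}. The first bounds the power sums of low order.

\begin{lemma}\label{lem:low}
If $W$ is rational and $1\le n\le N/L$, then $|t_W(n)|\ll q\sqrt{nN\log p}$.
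\end{lemma}

\begin{proof}
Take $\Psi=T_n(f)\,\chi(\tfrac n4\log|\si|)$. This equals $T_n(f)$ on $y(Z)$ and on the support of $\lambda$, so $\int\Psi\,d\lambda=\int T_n\,d\lambda_0=0$. In the coordinate $\log\si$ its gradient is $O(n)$ and is supported on a cylinder of area $O(1/n)$. Hence $\|\Psi\|^2\ll nq$ and $\osc\Psi\ll np^{-8}$. Now use $|W|<qN$.
\end{proof}

For the second, let $2\le H\le N/L$. We call a polynomial in one variable {\em tame} if it has degree $O(H)$ and is bounded by $H^{O(1)}$ on $[-2,2]$. For $n=O(H)$ the polynomials $S_n$ and $T_n$ are tame, and so is $S_n(x)/x$ when $n$ is odd. Put
\[ v=(v_1,\dots,v_5)=\Bigl(f,\ f_N,\ f_{N+1},\ \frac{f_N}{Nf},\ \frac{f_{N+1}}{Nf}\Bigr). \]
On $y(Z)$ we have $|v_2|,\dots,|v_5|\le11$, by Lemmas~\ref{lem:bounds} and \ref{lem:roots}.

\begin{lemma}\label{lem:tame}
Let $Q$ be a polynomial of degree at most $2$ in $v_2,\dots,v_5$ whose coefficients are tame polynomials in $v_1$. Then $|Q(v)|\le H^{O(1)}$ on $y(Z)$, and there is a number $m_Q$ such that, for every rational $W$,
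\[ \Bigl|\sum_{x\in W}Q(v(y(x)))-m_Q|W|\Bigr|\le H^{O(1)}q\sqrt{N\log p}. \]
If $Q$ does not involve $v_4$ or $v_5$, we may take $m_Q=\int Q(v)\,d\lambda$.
\end{lemma}

\begin{proof}
The filled ellipse $\mathcal E=\{\si+\si^{-1}:|\log|\si||\le1/H\}$ contains $Z$ and $[-2,2]$. By the Markov and Bernstein--Walsh inequalities, a tame polynomial and its derivative are bounded by $H^{O(1)}$ on $\mathcal E$. Let $\pi$ be the nearest point retraction onto $\mathcal E$. Let $\theta\colon\BP^1\to\{|w|\le11\}$ be a fixed Lipschitz map which is the identity on this disc and is zero for $|w|\ge22$. Set
\[ \Psi=Q(\pi\theta v_1,\theta v_2,\dots,\theta v_5). \]
Each $v_k$ has degree at most $q$, so $\|\Psi\|^2\le H^{O(1)}q$. By Lemma~\ref{lem:stable}, $\osc\Psi\le H^{O(1)}p^{-8}$. We have $\Psi=Q(v)$ on $y(Z)$. If $Q$ does not involve $v_4$ or $v_5$, then Lemma~\ref{lem:bounds} shows that this also holds on the support of $\lambda$. Apply Proposition~\ref{prop:equi}.
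\end{proof}

The next lemma finds a main term in the power sums of $Z$, produced when the index passes $p/q$.

\begin{lemma}\label{lem:jump}
Let $j$ be odd and let $h\le H$ be a multiple of $4$, with $j<p/q<j+h$. Then
\[ \bigl|t_Z(j-h)-2t_Z(j)+t_Z(j+h)\bigr|=2N+O\bigl(H^{O(1)}q\sqrt{N\log p}\bigr). \]
\end{lemma}

\begin{proof}
On $Z$ we have $T_n+T_{n+2}=x(S_{n+1}-S_{n-1})=-i(f_{n+2}-f_n)$, by \eqref{eq:onZ}. Since $4\mid h$, alternating sums of these identities give
\[ T_{j-h}-2T_j+T_{j+h}=Q:=\sum_n\pm i(f_{n+2}-f_n)\qquad\text{on }Z, \]
where $n$ runs over the odd integers with $j-h\le n<j+h$. By the recursion for the $f_n$, the polynomial $Q$ is linear in $v_2$ and $v_3$ with tame coefficients.

Let $n_0$, $n_1$ and $\kappa$ be as in Lemma~\ref{lem:fiber} and its proof. For odd $n$ we have
\[ f_n=S_a(f)f_{n_0}-S_{a-1}(f)f_{n_1},\qquad a=(n-n_0)(n_0-n_1). \]
Here $a$ is even, and $a\ge0$ exactly when $n$ and $n_0$ lie on the same side of $p/q$. The integral $\int S_a\,d\lambda_0$ is $1$ for $a\ge0$ and $-1$ for $a<0$, while $\int S_{a-1}\,d\lambda_0=0$. The sums of $f_{n_0}$ and $f_{n_1}$ over the fibers of $f$ are constant. Hence $\int f_n\,d\lambda$ equals $\kappa/q$ on one side of $p/q$ and $-\kappa/q$ on the other.

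Exactly one $n$ in the sum has $n<p/q<n+2$, so $|\int Q\,d\lambda|=2|\kappa|/q=4/q$. As $4D/q=2N+O(1)$, the result follows from Lemma~\ref{lem:tame}.
\end{proof}

To pass from $t_W$ to $e_m$ we choose indices without small prime factors. We use Brun's sieve \cite[Chapter 2]{HR} in the following form. There is an absolute constant $\beta\ge1$ such that, for all large $R$, every interval of length $R^\beta$ contains an integer which avoids two prescribed residue classes modulo each odd prime up to $R$.

\begin{proposition}\label{prop:E}
There are absolute constants $\eta_0>0$ and $c_1\ge1$ with the following property. Let $0<\eta\le\eta_0$, let $N$ be large in terms of $\eta$, and let $q\le N^{\eta/10}$. Then one can attach integers $E_1(W)$ and $E_2(W)$ to every rational $W$ so that

a) $E_1(W)\equiv E_2(W)\pmod2$,

b) $E_1(Z)=\pm2$, $E_2(Z)\equiv0\pmod4$ and $|E_2(Z)|\le N^{c_1\eta}$,

c) $\bigl|E_m(W)-\frac{|W|}DE_m(Z)\bigr|\le N^{-\eta/3}$ for $m=1,2$.
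\end{proposition}

\begin{proof}
Let $R=N^\eta$ and $H=8R^\beta$. By the sieve there is an odd integer $j$, with $p/q-4R^\beta<j<p/q$, which has no prime factor up to $R$. By the sieve again, there is a multiple $h$ of $4$, with $4R^\beta\le h\le H$, such that $j-h$ and $j+h$ have no prime factor up to $R$. In particular $j<p/q<j+h$. Define
\[ E_m(W)=e_m(W,j-h)-2e_m(W,j)+e_m(W,j+h). \]
The congruences in a) and b) follow from Lemma~\ref{lem:gauss}.

We take $\eta_0\le1/10$ so small that $H$, and each factor $H^{O(1)}$ below, is at most $N^{1/10}$. Each of $j-h,j,j+h$ has $O_\eta(1)$ divisors, and its proper divisors are at most $2N/R$. By Lemma~\ref{lem:low}, these proper divisors contribute $O_\eta(q\sqrt{\log p}/\sqrt R)$ to $E_m(W)$. Therefore
\begin{equation}\label{eq:Phi}
E_m(W)=\sum_{x\in W}\Phi_m(x)+o(N^{-\eta/3}),\qquad \Phi_m=\frac{T_{m(j-h)}}{j-h}-\frac{2T_{mj}}j+\frac{T_{m(j+h)}}{j+h},
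\end{equation}
uniformly in $W$ and $q$ as $N\to\infty$. By \eqref{eq:cheb},
\begin{equation}\label{eq:three}
(j^2-h^2)\Phi_m=jT_{mj}(T_{mh}-2)-h(x^2-4)S_{mj-1}S_{mh-1}+\frac{2h^2}jT_{mj}.
\end{equation}

We express the right side in terms of $v$. Since $|j-N|\le H$, the identities \eqref{eq:cheb} write $T_j$ and $S_{j-1}$ as linear forms in $S_{N-1},S_N$ with tame coefficients. Then $S_{2j-1}=T_jS_{j-1}$ and $T_{2j}=\frac12(T_j^2+(x^2-4)S_{j-1}^2)$ are quadratic forms of the same kind. Since $4\mid h$, the polynomial $T_{mh}-2=(x^2-4)S_{mh/2-1}^2$ is $x^2$ times a tame polynomial, and $S_{mh-1}$ is $x$ times a tame polynomial. On $Z$ we have
\[ xS_{N-1}=-iv_2,\qquad xS_N=-iv_3,\qquad S_{N-1}=-iNv_4,\qquad S_N=-iNv_5. \]
Hence the three terms in \eqref{eq:three} have the form $jQ_1$, $N^{m-1}Q_2$ and $N^mQ_3/j$ on $Z$, where each $Q_k$ is as in Lemma~\ref{lem:tame}.

It follows that $N\Phi_m$ agrees on $Z$ with a polynomial as in Lemma~\ref{lem:tame}. Thus $\sum_W\Phi_m$ is a fixed multiple of $|W|$, up to an error $H^{O(1)}q\sqrt{(\log p)/N}=o(N^{-1/3})$. With \eqref{eq:Phi} this proves c). We also get $|E_2(Z)|\le H^{O(1)}q+1\le N^{c_1\eta}$ for an absolute $c_1$.

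When $m=1$, the last two terms in \eqref{eq:three} are at most $H^{O(1)}$ on $Z$, and the first is $j(T_{j-h}-2T_j+T_{j+h})$. Lemma~\ref{lem:jump} now gives $|E_1(Z)|=2+o(1)$. Since $E_1(Z)$ is an integer, it equals $\pm2$.
\end{proof}

\begin{proposition}\label{prop:density}
If $A$ is a large enough absolute constant and $p>q^A$, then every rational $W$ with $|W|\le D/2$ satisfies $|W|\le N^{1-\eta_0/5}$.
\end{proposition}

\begin{proof}
Let $\eta_1=\eta_0/(4c_1)$. Choose $A$ so that Proposition~\ref{prop:E} applies with both $\eta=\eta_0$ and $\eta=\eta_1$. Put $\delta=|W|/D$. With $\eta=\eta_0$, the integer $E_1(W)$ is within $N^{-\eta_0/3}$ of $\pm2\delta$. So $\delta$ is within $N^{-\eta_0/3}$ of $0$ or of $1/2$.

Suppose that the second alternative holds, and now take $\eta=\eta_1$. By b) and c) we have $E_1(W)=\pm1$. Moreover
\[ \Bigl|E_2(W)-\frac12E_2(Z)\Bigr|\le N^{-\eta_1/3}+N^{-\eta_0/3}N^{\eta_0/4}<1. \]
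Hence $E_2(W)=\frac12E_2(Z)$, which is even. This contradicts a). Therefore $|W|\le DN^{-\eta_0/3}$, and the result follows from $D<qN\le N^{1+\eta_0/10}$.
\end{proof}

It remains to identify the small factors. We use two further results. By Dobrowolski's theorem \cite{Dob}, a non-zero algebraic integer of degree $n$ which is not a root of unity has logarithmic Mahler measure $\gg(\log3n)^{-3}$. By a theorem of Beukers and Smyth \cite{BS}, an irreducible curve in $(\BC^*)^2$ which is not a translate of a subtorus contains at most $22V$ torsion points, where $V$ is the area of its Newton polygon.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose first that $q$ is even. For large $A$, Theorem~\ref{thm:even} shows that $\Lambda_{p,q}$ is irreducible. It has a non-real root, while $\Lambda_{p,1}(-x^2)=\pm S_{p-1}(x)$ shows that all roots of $\Lambda_{p,1}$ are real. So $G=1$.

Now let $q$ be odd. Let $W$ be rational with $|W|\le D/2$, and let $x=\si+\si^{-1}\in W$. By Proposition~\ref{prop:density} and Lemma~\ref{lem:roots}, $\si$ has degree at most $2N$ and logarithmic Mahler measure at most $N^{-\eta_0/5}\log22$. For large $A$, Dobrowolski's theorem shows that $\si$ is a root of unity. Its order is not divisible by $4$, since otherwise $-x$ would be conjugate to $x$. So $\si^2$ has odd order. By \eqref{eq:mod2}, we have $\si^p\equiv1$ and $\si\not\equiv1$ modulo a prime above $2$. Hence $\si^{2p}=1$ and $\si^2\ne1$, that is, $S_{p-1}(x)=0$. We have shown that every irreducible factor of $\Lambda_{p,q}$ of degree at most $D/2$ divides $\Lambda_{p,1}$. At most one irreducible factor has larger degree.

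Next we bound $\deg G$. Let $\Gamma\subset(\BC^*)^2$ be the irreducible curve parametrized by the functions $(\si,M)$ on $\Sigma$. As $\deg\si=q$ and $\deg M\le2q$, its Newton polygon has area at most $2q^2$. At a non-zero root of $f$ we have $f_{N+1}\ne0$, so by \eqref{eq:M} the function $M$ has a zero or a pole there, while $\si=\pm i$. Since $\si$ is not constant, $\Gamma$ is not a translate of a subtorus. Each root of $G$ gives two torsion points $(\si^{\pm1},\si^{\pm N})$ of $\Gamma$. Hence $\deg G\le22q^2<D$.

It follows that $\Lambda_{p,q}/G$ is irreducible. The roots of $G$ are real, so $\Lambda_{p,q}/G$ is the minimal polynomial of $t_0$. If $p$ is prime, then $\Lambda_{p,1}$ is irreducible of degree $D$, and so $G=1$.
\end{proof}

\begin{remark}\label{rem:torus}
The factor $G$ can be non-trivial for arbitrarily large $p$. The values of $\phi_1$ at $1/5,1/6,2/11,3/16,5/27$ are $-i,0,-1,i,0$. The sequence $\phi_1(1/j)$ has period $6$, so $t+1$ divides $\Lambda_{27+30m,\,5}$ for all $m\ge0$.
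\end{remark}

\section{Double Twist Knots}

We now take $p=|kl-1|$, $q=|l|$ and $n=|k|$. Then $|p-nq|=1$ and $n\in\{N,N+1\}$. The vertex $1/n$ is adjacent to both $r$ and $0$, and these are $q$ steps apart among its neighbors. Put $z=f_n(y)$, which is a unit times $y$. Then
\begin{equation}\label{eq:double}
x=f(y)=\pm izS_{q-1}(z),\qquad\text{and}\qquad z=ixS_{n-1}(x)\ \text{ on }Z.
\end{equation}
On $Z$ the number $x$ is an algebraic unit, so $z$ and $S_{q-1}(z)$ are units too. The product of either one over a rational set is a unit of $\BZ[i]$, and so has modulus $1$.

Write $z=\tau+\tau^{-1}$. On $Z$ we have $|x|\le2$ and $|z|\le11$, so $|\phi_x|\le123$ at the common neighbors of $0$ and $1/n$. Applying \eqref{eq:fan} around $1/n$ gives
\begin{equation}\label{eq:tau}
|\tau|^{\pm q}\le125/|z|\qquad\text{on }Z.
\end{equation}
Thus $\tau$ has small height, as $\si$ does. We use both numbers to improve Lemma~\ref{lem:lower}.

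\begin{lemma}\label{lem:indep}
Let $q$ be even and larger than an absolute constant, and let $N\ge q^2$. Then $\si$ and $\tau$ are multiplicatively independent at every point of $Z$.
\end{lemma}

\begin{proof}
As $q\to\infty$, the function $\frac1q\log|zS_{q-1}(z)\pm ix|$ converges to $|\log|\tau||$, locally uniformly for $z\notin[-2,2]$ and uniformly for $x\in[-2,2]$. So the zeros of these polynomials in $z$ become distributed according to $\lambda_0$, uniformly in $x$. Hence the image of $\lambda$ under $y\mapsto(x,z)$ converges weakly to $\lambda_0\times\lambda_0$.

Let $s=10^{-5}$, and put
\[ U_1=\{|x|<s,\ |z|>1\},\qquad U_2=\{|z|<s,\ |x|>1\}. \]
Fix non-negative Lipschitz functions of $(x,z)$, compactly supported in $U_1$ and $U_2$ respectively, with positive integrals against $\lambda_0\times\lambda_0$. They give test functions with $\|\Psi\|^2\ll q$ and $\osc\Psi\ll p^{-8}$. Let $W$ be the rational set of an irreducible factor of $g$. By Lemma~\ref{lem:lower}, $q(\log p)/|W|\to0$ as $q\to\infty$. So for large $q$, Proposition~\ref{prop:equi} shows that $W$ has a point in $U_1$ and a point in $U_2$.

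Let $a=N|\log|\si||$ and $b=q|\log|\tau||$. At a point of $Z$ in $U_1$ we have $b\le\log125$ by \eqref{eq:tau}. There $1/s\le|S_{n-1}(x)|\le2e^{2a}$, so $a>b$. At a point of $Z$ in $U_2$ we have $a\le\log22$ and $1/s\le|S_{q-1}(z)|\le2e^b$, so $b>a$.

The conjugates of a pair $(x,z)$ from $W$ are, up to signs, all the pairs from $W$. A relation $\si^\alpha\tau^\beta=1$ at one point would therefore give $|\alpha|a/N=|\beta|b/q$ at every point of $W$. The two inequalities just found force $\alpha=\beta=0$.
\end{proof}

Let $\hgt$ denote the absolute logarithmic Weil height. Amoroso and David \cite{AD} proved that there is an absolute constant $c_2$ such that
\[ \hgt(\alpha_1)\hgt(\alpha_2)\gg d^{-1}(\log3d)^{-c_2} \]
for all multiplicatively independent elements $\alpha_1,\alpha_2$ of a number field of degree $d$.

\begin{proof}[Proof of Theorem~\ref{thm:double}]
In case a) we have $p>q^A$, so it suffices to show that $G=1$ in Theorem~\ref{thm:all}. We have already done this for even $q$. Let $q$ be odd and suppose that $G\ne1$. Then some rational $W$ consists of real numbers. By \eqref{eq:double}, $z$ is purely imaginary and non-zero on $W$. Since $q-1$ is even and positive, it follows that $|S_{q-1}(z)|>1$ on $W$. This is impossible, because the product of these numbers has modulus $1$.

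In case b), Theorem~\ref{thm:even} covers bounded $q$ once $C_\varepsilon$ is large. So we may assume that Lemma~\ref{lem:indep} applies. Suppose that $g$ is reducible, and let $W$ be the rational set of an irreducible factor of degree $d\le D/2$. At a point of $W$, the units $\si$ and $\tau$ lie in a number field of degree at most $8d$. Averaging Lemma~\ref{lem:roots} b) and \eqref{eq:tau} over the conjugates gives
\[ \hgt(\si)\le\frac{\log22}N,\qquad\hgt(\tau)\le\frac{\log125}q. \]
The theorem of Amoroso and David now yields $d\gg qN(\log p)^{-c_2}$. With Proposition~\ref{prop:upper} we obtain $N\ll q^2(\log p)^{c_2+2}$, and hence $N\ll_\varepsilon q^{2+\varepsilon}$. This contradicts the hypothesis when $C_\varepsilon$ is large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASWY} H. Akiyoshi, M. Sakuma, M. Wada and Y. Yamashita, {\em Punctured torus groups and 2-bridge knot groups I}, Lecture Notes in Math. 1909, Springer, 2007.

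\bibitem{AD} F. Amoroso and S. David, {\em Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. 513 (1999), 145--179.

\bibitem{BS} F. Beukers and C. J. Smyth, {\em Cyclotomic points on curves}, Number theory for the millennium I, A K Peters, 2002, 67--85.

\bibitem{Bowditch} B. H. Bowditch, {\em Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998), 697--736.

\bibitem{Chesebro} E. Chesebro, {\em Farey recursion and the character varieties for 2-bridge knots}, arXiv:1902.01968.

\bibitem{DT} J. C. Dean and A. T. Tran, {\em On nonabelian representations of twist knots}, Involve 9 (2016), no. 5.

\bibitem{Dimitrov} V. Dimitrov, {\em A proof of the Schinzel--Zassenhaus conjecture on polynomials}, arXiv:1912.12545.

\bibitem{Dob} E. Dobrowolski, {\em On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979), 391--401.

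\bibitem{FRL} C. Favre and J. Rivera-Letelier, {\em \'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006), 311--361.

\bibitem{GJ} S. Garoufalidis and B. Jeon, {\em On the trace fields of hyperbolic Dehn fillings}, preprint, 2021.

\bibitem{HR} H. Halberstam and H.-E. Richert, {\em Sieve methods}, Academic Press, 1974.

\bibitem{HS1} J. Hoste and P. D. Shanahan, {\em Trace fields of twist knots}, J. Knot Theory Ramifications 10 (2001), 625--639.

\bibitem{HS2} J. Hoste and P. D. Shanahan, {\em Commensurability classes of twist knots}, arXiv:math/0311051.

\bibitem{JK1} K. Jo and H. Kim, {\em Symplectic quandles and parabolic representations of 2-bridge knots and links}, arXiv:2002.10792.

\bibitem{JK2} K. Jo and H. Kim, {\em Continuant, Chebyshev polynomials and Riley polynomials}, J. Knot Theory Ramifications 31 (2022), no. 1.

\bibitem{MPvL} M. L. Macasieb, K. L. Petersen and R. M. van Luijk, {\em On character varieties of two-bridge knot groups}, Proc. London Math. Soc. 103 (2011), 473--507.

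\bibitem{MR} C. Maclachlan and A. W. Reid, {\em The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Math. 219, Springer, 2003.

\bibitem{Marche} J. March\'e, {\em Signatures of TQFTs and trace fields of two-bridge knots}, arXiv:2309.03656.

\bibitem{PT} K. L. Petersen and A. T. Tran, {\em Character varieties of double twist links}, arXiv:1411.0758.

\bibitem{Riley} R. Riley, {\em Parabolic representations of knot groups I}, Proc. London Math. Soc. 24 (1972), 217--242.

\bibitem{SSS} W. Sawin, M. Shusterman and M. Stoll, {\em Irreducibility of polynomials with a large gap}, Acta Arith. 192 (2020), 111--139.

\bibitem{Schinzel} A. Schinzel, {\em Reducibility of lacunary polynomials I}, Acta Arith. 16 (1969), 123--159.

\bibitem{Selmer} E. S. Selmer, {\em On the irreducibility of certain trinomials}, Math. Scand. 4 (1956), 287--302.

\bibitem{Smyth} C. J. Smyth, {\em On the product of the conjugates outside the unit circle of an algebraic integer}, Bull. London Math. Soc. 3 (1971), 169--175.

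\bibitem{Smyth2} C. J. Smyth, {\em A coloring proof of a generalisation of Fermat's little theorem}, Amer. Math. Monthly 93 (1986), 469--471.

\end{thebibliography}

\end{document}
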